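# Sharp sample sizes for estimating the number of distinct elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the number of colors in an urn of $k$ balls from $n$ draws with replacement. For $n=\lceil sk\rceil$, the minimax mean squared error is $k^{2-\gamma(s)}$ up to logarithmic factors, where $\gamma(s)$ is a harmonic measure. The mean squared error is $O(k)$ if and only if $s\ge\pi$, and an explicit estimator then attains this order. We determine the sample complexity up to constants for every additive accuracy between $1$ and $(1/2-\varepsilon)k$, which closes the $\log\log k$ gap left by Wu and Yang. Away from two boundary scales, we determine it up to a factor $1+o(1)$. Applications to tests and confidence intervals are included.

## 1. Introduction

Let an urn hold $k$ balls, of which $k_i$ have color $i$, $i\ge0$. The total $k$ is known, but the $k_i$ are not. Draw $n$ balls with replacement, and let $X_i(n)$ be the number of draws of color $i$. The number of colors in the urn and the number of colors drawn exactly $j\ge1$ times are
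$$
C=\sum_i I_{\{k_i\ge1\}},\qquad F_j(n)=\sum_i I_{\{X_i(n)=j\}}. \tag{1.1}
$$
Estimating $C$ is called the *distinct elements problem*. Its minimax risk is
$$
R(k,n)=\inf_{\hat C}\sup E(\hat C-C)^2, \tag{1.2}
$$
where the supremum is over all urns of $k$ balls. Its sample complexity $n^*(k,\Delta)$ is the least $n$ for which some estimator satisfies
$$
P(|\hat C-C|\ge\Delta)\le 0.1\quad\text{for all urns of $k$ balls}. \tag{1.3}
$$

The problem goes back to Goodman (1949). It arises in counting species and classes [Bunge and Fitzpatrick (1993)] and in database query optimization [Charikar et al. (2000)].

For $\Delta$ proportional to $k$, Raskhodnikova et al. (2009) proved that $k^{1-o(1)}$ draws are necessary, and Valiant and Valiant (2011) proved that $O(k/\log k)$ suffice. The best general bounds we know are those of Wu and Yang (2018). For fixed $\varepsilon>0$ and a small constant $c_0$, they obtained
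$$
n^*(k,\Delta)\asymp
\begin{cases}
k\log(k/\Delta^2), & 1\le\Delta\le \sqrt k\,(\log k)^{-\varepsilon},\\[2pt]
k\log(k/\Delta)/\log k, & k^{1/2+\varepsilon}\le\Delta\le c_0k.
\end{cases} \tag{1.4}
$$
Between these ranges their bounds differ by up to a factor $\log\log k$. At $\Delta=\sqrt k$ they are $\Omega(k)$ and $O(k\log\log k)$, so it was left open whether a linear number of draws gives accuracy $\sqrt k$. Since the constants in (1.4) are unspecified, the exponent of $R(k,n)$ for $n$ proportional to $k$ was also unknown. The lower bound of order $k/\log k$ did not reach $c_0k<\Delta<k/2$.

Results for neighboring models do not answer these questions. If the probabilities are only assumed to be at least $1/k$, accuracy $\sqrt k$ needs order $k\log k$ draws [Wu and Yang (2019)]. Recent work on testing support size [Wang (2026)] and predicting unseen species [Eriksson (2026)] also treats general probabilities. The closest result is for a different sampling scheme, in which each ball is observed independently with probability $p$. There Polyanskiy and Wu (2019) found the risk $k^{2-\min\{1,p/(1-p)\}}$ up to logarithmic factors.

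This paper answers the three questions above. Accuracy of order $\sqrt k$ is possible with $\lceil\pi k\rceil$ draws and impossible with $\lceil sk\rceil$ draws for any fixed $s<\pi$. We identify the exponent of the risk for each $s$. We also find the order of $n^*(k,\Delta)$ for all $1\le\Delta\le(1/2-\varepsilon)k$, and its leading constant unless $\Delta\asymp\sqrt k$ or $\Delta\asymp k$.

Our method resembles the one that Gao (2013) used for moderate deviations of the coverage estimator of Good (1953). The multinomial counts are compared with Poisson counts, the quantity of interest is written as a contour integral of Poisson generating functions, and Cauchy's theorem moves the contour. We use similar steps to construct both the estimator and the least favorable priors.

Several ingredients are borrowed. The weight in our contour integral is Carleman's quenching function [see Aizenberg (1993)]. The link between such estimation problems and extremal problems for analytic functions, and the singular inner function of Section 3.4, come from Polyanskiy, Suresh and Wu (2017) and Polyanskiy and Wu (2019). Priors with independent multiplicities are used as in Wu and Yang (2018).

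Section 2 states the results, with applications and examples, and Section 3 proves them. Appendix A collects the facts from complex analysis, and Appendix B proves three technical lemmas. Logarithms are natural. The letters $A$ and $b$ denote positive constants that may change between occurrences.

## 2. Main results and their applications

### 2.1. Main results

Let $\mathbb D$ be the open unit disc. For $0<s<\pi$, put
$$
K_s=\{e^{s(z-1)}:|z|\le1\},\qquad \Omega_s=\mathbb D\setminus K_s. \tag{2.1}
$$
The set $K_s$ touches the unit circle only at $1$, and $0\in\Omega_s$. Let $\omega_s$ be the bounded harmonic function on $\Omega_s$ with boundary values $1$ on $\partial K_s\setminus\{1\}$ and $0$ on $\partial\mathbb D\setminus\{1\}$. Define
$$
\gamma(s)=\omega_s(0)\quad(0<s<\pi),\qquad \gamma(0)=0,\qquad\gamma(s)=1\quad(s\ge\pi). \tag{2.2}
$$
Thus $\gamma(s)$ is the probability that planar Brownian motion from $0$ meets $K_s$ before leaving $\mathbb D$. The following lemma is proved in Appendix B.

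**Lemma 2.1.** *The function $\gamma$ is a strictly increasing, $1$-Lipschitz bijection from $[0,\pi]$ onto $[0,1]$. For $0<s\le\pi$,*
$$
\max\Big\{\frac s\pi,\ \frac{2s}{\pi}\arctan\frac{\pi}{2s}\Big\}\le\gamma(s)\le s. \tag{2.3}
$$
*In particular, $\gamma(s)/s\to1$ as $s\to0$.*

For $n\ge\pi k$, define
$$
\hat C_n=\sum_{j\ge1}F_j(n)+\sum_{l\ge1}\frac{(-1)^{l+1}}{2l+1}\Big(\frac{\pi k}{n}\Big)^{2l}F_{2l}(n). \tag{2.4}
$$

**Theorem 2.1 (An explicit estimator).** *There is an absolute constant $A$ such that, for $n\ge\pi k$, every urn and every $t>0$,*
$$
E(\hat C_n-C)^2\le A\,ne^{-n/k},\qquad P\big(\pm(\hat C_n-C)\ge4+t\big)\le e^{-t^2/n}. \tag{2.5}
$$

**Theorem 2.2 (Minimax risk).** *There is an absolute constant $A$ such that, for all $k,n\ge1$,*
$$
R(k,n)\le A\,k^{2-\gamma(n/k)}. \tag{2.6}
$$
*For each fixed $s>0$ there is $b_s>0$ such that, for all large $k$,*
$$
R(k,\lceil sk\rceil)\ge
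\begin{cases}
b_s\,k^{2-\gamma(s)}(\log k)^{-10}, & s<\pi,\\
b_s\,k, & s\ge\pi.
\end{cases} \tag{2.7}
$$
*Hence $R(k,\lceil sk\rceil)=O(k)$ if and only if $s\ge\pi$.*

**Theorem 2.3 (Sample complexity).** *Let $k\to\infty$ and $\Delta=\Delta_k\ge1$.*

(i) *If $\Delta/\sqrt k\to\infty$ and $\Delta/k\to0$, then*
$$
n^*(k,\Delta)=(1+o(1))\,k\,\gamma^{-1}\Big(\frac{2\log(k/\Delta)}{\log k}\Big). \tag{2.8}
$$

(ii) *If $\Delta/\sqrt k\to0$, then*
$$
n^*(k,\Delta)=(1+o(1))\,k\log(k/\Delta^2). \tag{2.9}
$$

(iii) *For each $\varepsilon\in(0,1/2)$, uniformly in $1\le\Delta\le(1/2-\varepsilon)k$,*
$$
n^*(k,\Delta)\asymp\frac{k\log(k/\Delta)}{\log k}+k\max\Big\{0,\log\frac{k}{\Delta^2}\Big\}. \tag{2.10}
$$

**Remark 2.1.** In part (i), $n^*\sim2k\log(k/\Delta)/\log k$ when $\Delta=k^{1-o(1)}$, and $n^*\sim\pi k$ when $\Delta=k^{1/2+o(1)}$. The constant $\pi$ appears because the set $\{e^{s(z-1)}:|z|\le1\}$ first closes up around the origin at $s=\pi$.

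**Remark 2.2.** For $\Delta\asymp\sqrt k$ and $\Delta\asymp k$ we obtain only the order of $n^*$. The power of $\log k$ in (2.7) is not optimized.

### 2.2. Application to tests and confidence intervals

Let $n\ge\pi k$ and $\Delta>8$, and consider
$$
H_0:C\ge C_0\quad\text{against}\quad H_1:C\le C_0-\Delta .
$$
Reject $H_0$ when $\hat C_n\le C_0-\Delta/2$. By (2.5), both error probabilities are at most $\exp\{-(\Delta/2-4)^2/n\}$. With $n=\lceil\pi k\rceil$, they decay exponentially in $\Delta^2/k$ throughout the moderate deviation range $\sqrt k\ll\Delta\ll k$.

By (2.5) again, the interval
$$
\hat C_n\pm\Big(4+\sqrt{n\log(2/\alpha)}\Big)
$$
covers $C$ with probability at least $1-\alpha$ for every urn. For $n=\lceil\pi k\rceil$ its length is $O(\sqrt k)$. In contrast, fix $s<\pi$ and $\beta<1-\gamma(s)/2$, where the last number exceeds $1/2$. For large $k$, no interval of length at most $k^\beta$ based on $\lceil sk\rceil$ draws has coverage $0.9$ for all urns. To see this, apply Proposition 3.1 below to its midpoint.

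### 2.3. Examples

For $n=4k$, the estimator (2.4) adds
$$
0.2056\,F_2-0.0761\,F_4+0.0335\,F_6-\cdots
$$
to the number of observed colors, and its error is of order $\sqrt k$. The uncorrected count misses about $e^{-4}k$ colors when all balls differ.

For $\Delta=k^{0.99}$, (2.3) and (2.8) show that $n^*/k$ converges to a number between $0.02$ and $0.0202$. For $\Delta=k^{1/4}$, (2.9) gives $n^*\sim\frac12k\log k$.

## 3. Proofs of main results

We begin with the idea. Let $s=n/k$. A color with $j$ balls has a count that is nearly Poisson with mean $sj$. Its generating function is then $w^j$, where $w=e^{s(z-1)}$. So the sample gives noisy values of $\sum_i(1-w^{k_i})$ on $K_s$, and $C$ is the value of this function at $w=0$. If $s\ge\pi$, we can average over a circle around $0$. If $s<\pi$, we must continue the function analytically from $K_s$ to $0$, and $\gamma(s)$ measures the cost.

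Section 3.1 contains the probabilistic estimates, and Section 3.2 proves the upper bounds. The lower bounds split into Case I, where $s\in(0,\pi)$ is fixed, and Case II, where $s\to0$. These are treated in Sections 3.3 and 3.4. Section 3.5 proves Theorem 2.3. We write $p_i=k_i/k$ and $X_i=X_i(n)$.

### 3.1. Moment estimates and testing inequalities

**Lemma 3.1.** *For $0\le p\le1$, $n\ge1$ and $|z|\le a\le1$,*
$$
\big|(1+p(z-1))^n-e^{np(z-1)}\big|\le\min\big\{4p,\ 2e\,np^2e^{-np(1-a)}\big\}. \tag{3.1}
$$

*Proof.* Put $x=p(z-1)$. Since $\operatorname{Re}x\le0$, we have $|e^x-1-x|\le|x|^2/2$. The left side of (3.1) is therefore at most
$$
\tfrac12n|x|^2\max\{|1+x|,|e^x|\}^{n-1}.
$$
The maximum is at most $e^{-p(1-a)}$, and $|x|\le2p$. This gives the second bound.

The first bound is trivial for $p>1/2$. For $p\le1/2$, the maximum modulus principle lets us assume $|z|=1$. With $y=|z-1|^2\le4$, we have $|1+x|^2=1-p(1-p)y$ and $|e^x|^2=e^{-py}$. The left side is thus at most $\frac12np^2y\,e^{-(n-1)py/4}\le2p$. ∎

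Let $\mu$ be a complex measure on $\overline{\mathbb D}$ with total mass $1$ and total variation $\|\mu\|$. With $s=n/k$ and $0^0=1$, define
$$
h(m)=\operatorname{Re}\int z^m\,\mu(dz),\qquad
B(j)=\int e^{sj(z-1)}\mu(dz),\qquad
\hat C_\mu=\sum_{j\ge1}(1-h(j))F_j(n).
$$

**Lemma 3.2.** *Let $X_i'$ be binomial with parameters $n-1$ and $p_i$. Then*
$$
|E\hat C_\mu-C|\le k\sup_{j\ge1}|B(j)|+4\|\mu\|, \tag{3.2}
$$
$$
\operatorname{Var}\hat C_\mu\le n\sum_ip_i\,E\big(h(X_i'+1)-h(X_i')\big)^2\le4n\|\mu\|^2. \tag{3.3}
$$

*Proof.* Since $h(0)=1$,
$$
\hat C_\mu-C=-\sum_{i:\,k_i\ge1}h(X_i). \tag{3.4}
$$
Now $Ez^{X_i}=(1+p_i(z-1))^n$ and $np_i=sk_i$. So (3.2) follows from Lemma 3.1, $\sum_i p_i=1$ and $C\le k$.

The Efron–Stein inequality states that $\operatorname{Var}Z\le\sum_tE(Z-Z_t)^2$ whenever $Z_t$ is a function of the draws other than the $t$th [Boucheron, Lugosi and Massart (2013), Theorem 3.1]. Take $Z$ to be the sum in (3.4), and $Z_t$ the same sum with the $t$th draw removed. This gives (3.3). ∎

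The next lemma uses the second moment method for mixtures [Ingster and Suslina (2003)]. Wu and Yang (2018) have a bound of the same order.

**Lemma 3.3.** *Let $D$ be an integer with $1\le D\le k/2$ and $8D^2(e^{n/k}-1)\le k$. For every estimator, some urn has $P(|\hat C-C|\ge D/2)>1/4$.*

*Proof.* Compare the urn $k_1=\cdots=k_k=1$ with the random urn $k_i=1+u_i$. Here $u$ is uniform among vectors with $D$ entries $1$, $D$ entries $-1$ and all other entries $0$. The two urns have $k$ and $k-D$ colors.

Let $u'$ be an independent copy of $u$, and let $H$ be the size of the intersection of their supports. The $\chi^2$-divergence between the two laws of the sample satisfies
$$
1+\chi^2=E\Big(1+\frac{\langle u,u'\rangle}k\Big)^n\le Ee^{nH/k}
\le\Big(1+\frac{2D}k(e^{n/k}-1)\Big)^{2D}\le e^{1/2}.
$$
The second inequality holds because a hypergeometric variable is dominated in convex order by the corresponding binomial variable [Hoeffding (1963), Theorem 4]. Thus the total variation distance is below $1/2$, and the two error probabilities sum to more than $1/2$. ∎

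For a power series $f(w)=\sum_{j\ge0}f_jw^j$, set
$$
\|f\|_r=\sum_{j\ge1}j^r|f_j|,\qquad
\delta_s(f)=\max_{0\le r\le3}\ \sup_{|z|<1}\big|f^{(r)}(e^{s(z-1)})\big|.
$$
The following lemma turns a function that is small on $K_s$, but not at $0$, into a lower bound. Its proof is in Appendix B.

**Lemma 3.4.** *Let $s\in(0,\pi)$ and $f$ depend on $k$. Suppose that $sk\to\infty$, that $f$ has real coefficients, that $f(1)=f'(1)=0$, and that*
$$
\limsup_{k\to\infty}\|f\|_1<2,\qquad s\|f\|_2\to0,\qquad \frac{k\log k}{s^4}\,\delta_s(f)^2\to0,\qquad\sqrt k\,|f_0|\to\infty. \tag{3.5}
$$
*If $n\le sk-(sk)^{2/3}$ and $0<\theta<1/2$, then*
$$
\liminf_{k\to\infty}\ \inf_{\hat C}\ \sup P\big(|\hat C-C|\ge\theta k|f_0|\big)\ge\tfrac12 .
$$

### 3.2. The upper bounds

*Proof of Theorem 2.1.* Put $s=n/k$ and $a=\pi/s\le1$. Let $\mu$ be the uniform probability measure on the segment $[-ia,ia]$. Then $h(m)=0$ for odd $m$, and $h(2l)=(-1)^la^{2l}/(2l+1)$. Hence $\hat C_\mu=\hat C_n$. Moreover,
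$$
B(j)=e^{-sj}\,\frac{\sin\pi j}{\pi j}=0,\qquad j\ge1.
$$
By (3.2), the bias is at most $4$ in absolute value.

If $s\ge2\pi$, then $u\mapsto ue^{-u(1-a)}$ decreases on $[s,\infty)$, and $np_i\ge s$ for every color present. The second bound in (3.1) then shows that the bias is at most $2e^{1+\pi}se^{-s}$. So, for all $s\ge\pi$, the squared bias is at most $Ase^{-s}\le Ane^{-s}$.

Since $|h(m+1)-h(m)|\le a^m$, (3.3) gives
$$
\operatorname{Var}\hat C_n\le n\sum_ip_i\big(1-p_i(1-a^2)\big)^{n-1}
\le ne^{-(n-1)(1-a^2)/k}\le e^{1+\pi}ne^{-s}.
$$
This proves the first part of (2.5).

All increments $h(m+1)-h(m)$ lie in $[-1,1/3]$. Changing one draw therefore changes $\hat C_n$ by at most $4/3$. The bounded differences inequality [Boucheron, Lugosi and Massart (2013), Theorem 6.2] bounds each tail of $\hat C_n-E\hat C_n$ at level $t$ by $\exp\{-9t^2/(8n)\}$. This proves the second part. ∎

*Proof of (2.6).* For $s=n/k\ge\pi$, the bound follows from Theorem 2.1. Let $s<\pi$, $\gamma=\gamma(s)$ and $T=\frac12\log k$. Let $\varphi_s$ be the analytic function on $\Omega_s$ with real part $\omega_s$ and $\varphi_s(0)=\gamma$; see Appendix A. On the unit circle, define
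$$
\mu_0(dz)=-\frac{s}{2\pi i}\exp\big\{T\big(\varphi_s(e^{s(z-1)})-\gamma\big)\big\}\,dz .
$$
As $\omega_s=1$ on $\partial K_s\setminus\{1\}$, we have $\|\mu_0\|=se^{T(1-\gamma)}$.

Apply Cauchy's formula (A.1) at $w=0$ to $G(\xi)=\xi^je^{T(\varphi_s(\xi)-\gamma)}$. On $\partial K_s$ substitute $\xi=e^{s(z-1)}$, so that $d\xi/\xi=s\,dz$. On the unit circle $|G|=e^{-T\gamma}$. Therefore
$$
\Big|\int e^{sj(z-1)}\mu_0(dz)-I_{\{j=0\}}\Big|\le e^{-T\gamma},\qquad j\ge0. \tag{3.6}
$$

Obtain $\mu$ by adding to $\mu_0$ an atom at $z=0$ that makes the total mass $1$. By (3.6) with $j=0$, the atom has modulus at most $e^{-T\gamma}$. Hence
$$
\sup_{j\ge1}|B(j)|\le2k^{-\gamma/2},\qquad\|\mu\|\le(\pi+1)k^{(1-\gamma)/2}.
$$
Since $n\le\pi k$, Lemma 3.2 gives $E(\hat C_\mu-C)^2\le Ak^{2-\gamma}$. ∎

### 3.3. The lower bound: Case I

Here $s\in(0,\pi)$ is fixed, and constants may depend on $s$. Put
$$
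s_1=s+\frac1{\log k},\qquad s_2=s+\frac2{\log k},\qquad T=\tfrac12\log k+\log\log k .
$$
The next lemma is dual to (3.6). It is proved in Appendix B.

**Lemma 3.5.** *For large $k$ there is a power series $g$ with real coefficients such that*
$$
|g_0|+\|g\|_2\le AT^3,\qquad
\delta_{s_1}(g)\le A(\log k)^4e^{-T},\qquad
|g_0-e^{-T\gamma(s_2)}|\le Ae^{-T}.
$$

**Proposition 3.1.** *For fixed $s\in(0,\pi)$ and $n=\lceil sk\rceil$, there is $b>0$ such that*
$$
\liminf_{k\to\infty}\ \inf_{\hat C}\ \sup P\Big(|\hat C-C|\ge b\,k^{1-\gamma(s)/2}(\log k)^{-5}\Big)\ge\tfrac12 .
$$

*Proof.* Let $f(w)=(\log k)^{-4}(1-w)^2g(w)$. Then $f(1)=f'(1)=0$, and
$$
\|f\|_1\le\|f\|_2\le\frac A{\log k},\qquad\delta_{s_1}(f)\le\frac{A}{\sqrt k\,\log k}.
$$
By Lemma 2.1, $\gamma(s)<1$ and $\gamma(s_2)\le\gamma(s)+2/\log k$. Thus, for large $k$,
$$
f_0\ge b\,k^{-\gamma(s)/2}(\log k)^{-5}.
$$
So (3.5) holds with $s_1$ in place of $s$. Also $n\le s_1k-(s_1k)^{2/3}$ for large $k$. Lemma 3.4 gives the result. ∎

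*Proof of (2.7).* For $s<\pi$, use Proposition 3.1. For $s\ge\pi$, use Lemma 3.3 with $D=\lfloor(k/(8e^{s+1}))^{1/2}\rfloor$. This completes the proof of Theorem 2.2. ∎

### 3.4. The lower bound: Case II

When $s\to0$, a loss of a power of $\log k$ in the accuracy is too large. We use instead
$$
S_c(w)=\exp\Big\{-c\,\frac{1+w}{1-w}\Big\},\qquad c>0 .
$$

**Lemma 3.6.** *Let $p$ be a real polynomial divisible by $(1-w)^8$, and let $f=pS_c$. Then $f(1)=f'(1)=0$ and $f_0=p(0)e^{-c}$. For $0<s<\pi$,*
$$
\|f\|_2\le A_p(1+c)^3,\qquad\delta_s(f)\le A_p(1+c)^3e^{-c/s},
$$
*where $A_p$ depends only on $p$. Moreover, $\|f-p\|_2\to0$ as $c\to0$.*

*Proof.* Direct differentiation gives, on $\overline{\mathbb D}\setminus\{1\}$ and for $r\le3$,
$$
|S_c^{(r)}(w)|\le A(1+c)^r|1-w|^{-2r}|S_c(w)|.
$$
It follows that
$$
|f^{(r)}(w)|\le A_p(1+c)^3|1-w|^2|S_c(w)|. \tag{3.7}
$$
We have $|S_c|\le1$ on $\mathbb D$. By (B.2) below, $|S_c|\le e^{-c/s}$ on $K_s\setminus\{1\}$. This proves the bound on $\delta_s(f)$.

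By the Cauchy–Schwarz inequality and Parseval's identity, $\|f\|_2$ is at most a constant times the largest of the $L^2(\partial\mathbb D)$ norms of $f',f'',f'''$. So (3.7) gives the bound on $\|f\|_2$, and also $f(1)=f'(1)=0$. The same estimate applied to $f-p$, with dominated convergence, proves the last assertion. ∎

**Proposition 3.2.**

(a) *If $\Delta/k\to0$ and $\tau_k:=2\log(k/\Delta)/\log k\to0$, then $n^*(k,\Delta)\ge(1-o(1))\tau_kk$.*

(b) *For each $\varepsilon\in(0,1/2)$ there is $b>0$ such that $n^*(k,(1/2-\varepsilon)k)\ge bk/\log k$ for large $k$.*

*Proof.* (a) Fix $\eta\in(0,1/4)$, and put
$$
s=(1-2\eta)\tau_k,\qquad c=\tfrac12(1+\eta)s\log k\le(1-\eta)\log(k/\Delta).
$$
Take $p=(1-w)^8$ and $f=pS_c/(A_p(1+c)^3)$. Lemma 3.6 gives $\|f\|_2\le1$ and $\delta_s(f)\le k^{-(1+\eta)/2}$. It also gives
$$
\frac{kf_0}{\Delta}\ge\frac{(k/\Delta)^\eta}{A_p(1+\log(k/\Delta))^3}\to\infty .
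$$
We have $s\to0$ and, for large $k$, $s\ge1/\log k$ and $\Delta\ge\sqrt k$. Hence (3.5) holds, and Lemma 3.4 yields $n^*\ge(1-o(1))sk$. Let $\eta\to0$.

(b) For an integer $M\ge2$ and $1\le l\le7$, put
$$
x_l=M^l,\qquad\lambda_l=\prod_{m\ne l}\frac{x_m}{x_m-x_l}.
$$
Lagrange interpolation gives $\sum_l\lambda_lP(x_l)=P(0)$ for every polynomial $P$ of degree at most $6$. So $q(w)=1-\sum_l\lambda_lw^{x_l}$ has a zero of order at least $7$ at $1$. Hence
$$
p(w)=(1-\varepsilon)\int_1^wq(u)\,du
$$
is divisible by $(1-w)^8$.

As $M\to\infty$, we have $\lambda_1\to1$ and $\lambda_l\to0$ for $l\ge2$. Therefore $\|p\|_1\to2(1-\varepsilon)$ and $|p(0)|\to1-\varepsilon$. By Lemma 3.6, we can fix $M$ and then $c>0$ so that $f=pS_c$ satisfies
$$
\|f\|_1<2,\qquad|f_0|>1-2\varepsilon .
$$
Take $s=c/\log k$. Then $\delta_s(f)=O(1/k)$, so (3.5) holds. Apply Lemma 3.4 with $\theta<1/2$ chosen so that $\theta|f_0|\ge1/2-\varepsilon$. ∎

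### 3.5. Proof of Theorem 2.3

By Chebyshev's inequality, $R(k,n)=o(\Delta^2)$ implies $n^*(k,\Delta)\le n$ for large $k$. Since draws may be discarded, failure of (1.3) for all estimators at $n$ implies $n^*(k,\Delta)>n$.

(i) Put $\tau_k=2\log(k/\Delta)/\log k$, so that $\Delta=k^{1-\tau_k/2}$. Passing to a subsequence, we may assume $\tau_k\to\tau\in[0,1]$.

Suppose $\tau>0$. For fixed $0<s<\gamma^{-1}(\tau)$, Proposition 3.1 gives $n^*>sk$ for large $k$. If $\tau<1$ and $s>\gamma^{-1}(\tau)$, then (2.6) gives $R(k,\lceil sk\rceil)=o(\Delta^2)$. If $\tau=1$, then $R(k,\lceil\pi k\rceil)\le Ak=o(\Delta^2)$. Thus $n^*/k\to\gamma^{-1}(\tau)$.

Suppose $\tau=0$. Then $\gamma^{-1}(\tau_k)\sim\tau_k$, and Proposition 3.2(a) gives the lower bound. For fixed $\eta>0$ and $n=\lceil(1+2\eta)\tau_kk\rceil$, we have $\gamma(n/k)\ge(1+\eta)\tau_k$ for large $k$. By (2.6),
$$
R(k,n)\le A\Delta^2(\Delta/k)^{2\eta}=o(\Delta^2).
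$$
This proves (2.8).

(ii) Lemma 3.3 with $D=\lceil2\Delta\rceil\le3\Delta$ gives
$$
n^*\ge k\log\Big(1+\frac{k}{72\Delta^2}\Big).
$$
For fixed $\eta>0$ and $n=\lceil(1+\eta)k\log(k/\Delta^2)\rceil$, Theorem 2.1 gives $R(k,n)=o(\Delta^2)$. This proves (2.9).

(iii) It suffices to prove (2.10) along a subsequence of every sequence $(k,\Delta)$ with $k\to\infty$. Parts (i) and (ii), together with $\tau\le\gamma^{-1}(\tau)\le\pi\tau$, leave two cases.

If $\Delta\asymp\sqrt k$, the right side of (2.10) has order $k$. Proposition 3.1 with $s=1$ gives the lower bound. Theorem 2.1, with $n/k$ a large constant, gives the upper bound.

If $\Delta\asymp k$, the right side has order $k/\log k$. Proposition 3.2(b) gives the lower bound. By (2.3) and (2.6),
$$
R(k,\lceil Mk/\log k\rceil)\le Ak^2e^{-M/\pi}
$$
for fixed $M$ and large $k$. Taking $M$ large gives the upper bound. ∎

## Appendix A: Some facts from complex analysis

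We use the extended maximum principle in the following form [Ransford (1995), Theorem 3.6.9]. Let $v$ be harmonic and bounded above on a subdomain of $\mathbb D$ or of a half-plane. If $\limsup v\le0$ at all but countably many boundary points in the Riemann sphere, then $v\le0$.

Let $0<s<\pi$ and $D_s=\{\zeta:|\zeta+s|\le s\}$. The discs $D_s+2\pi il$, $l\in\mathbb Z$, are disjoint, so the exponential map is injective near $D_s$. Hence $K_s=\exp(D_s)$ is a closed Jordan domain with analytic boundary. It lies in $\mathbb D\cup\{1\}$ and increases with $s$.

The set $\Omega_s$ is connected, because the left half-plane minus these discs is connected. It is simply connected, because its complement in the sphere is connected. So $\omega_s$ is the real part of a unique analytic function $\varphi_s$ with $\varphi_s(0)=\gamma(s)$. By symmetry, $\varphi_s(\bar w)=\overline{\varphi_s(w)}$. By Schwarz reflection, $\varphi_s$ extends analytically across $\partial\Omega_s\setminus\{1\}$.

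Let $G$ be bounded and analytic on $\Omega_s$, and continuous on $\overline{\Omega_s}\setminus\{1\}$. With both curves oriented counterclockwise,
$$
\frac1{2\pi i}\Big(\oint_{\partial\mathbb D}-\oint_{\partial K_s}\Big)\frac{G(\xi)}{\xi-w}\,d\xi=
\begin{cases}
G(w), & w\in\Omega_s,\\
0, & w\in\operatorname{int}K_s.
\end{cases} \tag{A.1}
$$
To prove this, remove a disc of radius $r$ around $1$, apply Cauchy's formula, and let $r\to0$. The added arcs contribute $O(r)$.

## Appendix B: Proofs of Lemmas 2.1, 3.4 and 3.5

*Proof of Lemma 2.1.* Let $0<s<\pi$, and extend $\omega_s$ by $1$ on $K_s$. On the left half-plane, the function $q_s(\zeta)=2s\operatorname{Re}(-1/\zeta)$ is positive and harmonic. It is at least $1$ exactly on $D_s\setminus\{0\}$, and it vanishes on the imaginary axis away from $0$. The maximum principle on the half-plane minus the discs $D_s+2\pi il$ gives
$$
\omega_s(e^\zeta)\ge\min\{1,q_s(\zeta)\},\qquad\operatorname{Re}\zeta<0. \tag{B.1}
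$$
For $w=e^\zeta$ with $\zeta\in D_s\setminus\{0\}$, the partial fraction expansion of $\coth(\zeta/2)$ gives
$$
\operatorname{Re}\frac{1+w}{1-w}=\sum_{l\in\mathbb Z}\operatorname{Re}\frac{-2}{\zeta-2\pi il}\ge\operatorname{Re}\frac{-2}{\zeta}\ge\frac1s. \tag{B.2}
$$
So $\omega_s(w)\le s\operatorname{Re}\frac{1+w}{1-w}$ on $\Omega_s$, and $\gamma(s)\le s$.

Let $s<s'<\pi$. On $\partial K_{s'}\setminus\{1\}$ we have $s/s'\le\omega_s<1$, by (B.1) and the strong maximum principle. Comparing $\omega_s$ with $\omega_{s'}$ on $\Omega_{s'}$ yields
$$
\frac s{s'}\gamma(s')\le\gamma(s)<\gamma(s').
$$
Thus $\gamma$ is strictly increasing and $\gamma(s)/s$ is nonincreasing. Also $\gamma(s')-\gamma(s)\le(s'-s)\gamma(s)/s\le s'-s$.

By (B.1), $\omega_s\ge2s^2/(s^2+\pi^2)$ on the circle $|w|=e^{-s}$. The minimum principle on $\Omega_s\cap\{|w|<e^{-s}\}$ gives the same lower bound for $\gamma(s)$. Hence $\gamma(s)\to1$ as $s\uparrow\pi$, and consequently $\gamma(s)\ge s/\pi$.

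Finally, the disc $|w|<e^{-2s}$ lies in $\Omega_s$. The mean value property and (B.1) give
$$
\gamma(s)\ge\frac1{2\pi}\int_{-\pi}^{\pi}\frac{4s^2}{4s^2+y^2}\,dy=\frac{2s}\pi\arctan\frac\pi{2s}.\qquad∎
$$

*Proof of Lemma 3.4.* **The priors.** Put $\rho=1/\log k$. For $j\ge1$, let
$$
\nu_\pm(j)=\max\{\pm f_j,0\}+\rho j^{-4}.
$$
Since $f'(1)=0$, the two sequences have the same first moment
$$
m=\tfrac12\|f\|_1+\rho\sum_{j\ge1} j^{-3}.
$$
By (3.5), $m\le1-\eta$ for some fixed $\eta>0$ and all large $k$. Their total masses are therefore below $1$, and we make them probability distributions by placing the remaining mass at $0$. Since $f(1)=0$,
$$
\nu_+(j)-\nu_-(j)=f_j\qquad\text{for all }j\ge0 .
$$
Their second moments are at most $v=\|f\|_2+2\rho$. We have $sv\to0$, and so $v=o(k)$.

Draw $k_1,\dots,k_k$ independently from $\nu_\pm$. Let $S$ be their sum, and put $k_0=\max\{k-S,0\}$. By Chebyshev's inequality, $P(S\ge k)\le v/(\eta^2k)\to0$. On $\{S<k\}$ we obtain an urn of exactly $k$ balls. Its number of colors is $k(1-\nu_\pm(0))+O_P(\sqrt k)$. The two centers differ by $k|f_0|$, which is much larger than $\sqrt k$.

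**Poisson counts.** Given the multiplicities, let $Y_0,\dots,Y_k$ be independent Poisson variables with means $sk_i$. We show that the two laws of $(Y_0,\dots,Y_k)$ have total variation distance $o(1)$.

The Hellinger bound shows that Poisson laws with means $\lambda$ and $\lambda'$ are within total variation distance $|\lambda-\lambda'|/\sqrt\lambda$. So replacing $Y_0$ by an independent Poisson variable with mean $sk(1-m)$ changes either joint law by at most
$$
\frac{s\,E|S-km|}{\sqrt{sk(1-m)}}\le\sqrt{sv/\eta}\to0 .
$$
This replacement has the same law under both priors.

The variables $Y_1,\dots,Y_k$ are independent with common law
$$
Q_\pm(x)=\sum_j\nu_\pm(j)e^{-sj}\frac{(sj)^x}{x!}.
$$
Keep only the term $j=\lfloor x/s\rfloor+1$, for which $x<sj\le x+\pi$. Stirling's formula gives
$$
Q_-(x)\ge b\rho s^4(x+1)^{-9/2}.
$$
Put $d_x=Q_+(x)-Q_-(x)$. Then $\sum_xd_xz^x=f(e^{s(z-1)})$. By the chain rule, this function and its first three derivatives are bounded by $A\delta_s(f)$ on $\mathbb D$. Parseval's identity gives $\sum_x(x+1)^6d_x^2\le A\delta_s(f)^2$. Hence
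$$
\chi^2(Q_+\|Q_-)=\sum_x\frac{d_x^2}{Q_-(x)}\le\frac{A\,\delta_s(f)^2\log k}{s^4}=o(1/k).
$$
The product laws have divergence $(1+\chi^2)^k-1\to0$, which proves the claim.

**Fixed sample size.** On $\{S<k\}$, the total $\sum_iY_i$ is Poisson with mean $sk$. It is at least $n$ with probability tending to $1$. Put the sampled colors in uniformly random order and keep the first $n$. Given the urn and that the total is at least $n$, these are $n$ independent draws from the urn.

Apply $\hat C$ to these draws, and choose the prior whose center is nearer to $\hat C$. Suppose that $P(|\hat C-C|\ge\theta k|f_0|)\le\alpha$ for every urn. Since $\theta<1/2$, both errors of this test are at most $\alpha+o(1)$. Their sum is at least $1-o(1)$ by the claim. Therefore $\alpha\ge1/2-o(1)$. ∎

*Proof of Lemma 3.5.* Take $k$ so large that $s_2\le s_0:=(s+\pi)/2$. Write $K=K_{s_2}$ and $\varphi=\varphi_{s_2}$.

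**Two distance bounds.** We first show that
$$
|\xi-w|\ge b|1-w|^2\qquad(\xi\in K,\ |w|=1), \tag{B.3}
$$
$$
|\xi-w|\ge\frac{b\,|1-\xi|^2}{\log k}\qquad(\xi\in\partial K,\ w\in K_{s_1}). \tag{B.4}
$$
Write $\xi=e^\zeta$ with $\zeta\in D_{s_2}$. Then $|1-\xi|\le|\zeta|$ and $-\operatorname{Re}\zeta\ge|\zeta|^2/(2s_2)$. So $1-|\xi|\ge b|1-\xi|^2$. This gives (B.3) when $|1-\xi|\ge|1-w|/2$. Otherwise $|\xi-w|\ge|1-w|/2$, and (B.3) again holds.

If $\zeta\in\partial D_{s_2}$, then
$$
\operatorname{dist}(\zeta,D_{s_1})=\frac{|\zeta|^2(1-s_1/s_2)}{|\zeta+s_1|+s_1}\ge\frac{(s_2-s_1)|\zeta|^2}{2s_2^2}.
$$
On the compact disc $D_{s_0}$, the exponential map is injective with nonvanishing derivative, hence bi-Lipschitz. This proves (B.4).

**The function.** Define
$$
G(\xi)=(1-\xi)^8e^{-T\varphi(\xi)},\qquad
g(w)=\frac1{2\pi i}\oint_{\partial\mathbb D}\frac{G(\xi)}{\xi-w}\,d\xi,\quad w\in\mathbb D .
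$$
The Taylor coefficients of $g$ are the Fourier coefficients of $G$ with nonnegative index. They are real because $G(\bar\xi)=\overline{G(\xi)}$.

Let $|w|=1$ and $w\ne1$. By (B.3) and reflection in the unit circle, $\varphi$ is analytic with $|\operatorname{Re}\varphi|\le1$ on the disc of radius $b|1-w|^2$ around $w$. The derivative estimates for bounded harmonic functions give
$$
|\varphi^{(r)}(w)|\le A|1-w|^{-2r},\qquad 1\le r\le3 .
$$
Since $|e^{-T\varphi(w)}|=1$, it follows that $|G^{(r)}(w)|\le AT^3|1-w|^2$ for $0\le r\le3$. So $G$, extended by $G(1)=0$, is of class $C^3$ on the circle, with norm at most $AT^3$. Parseval's identity and the Cauchy–Schwarz inequality give $|g_0|+\|g\|_2\le AT^3$.

**Moving the contour.** For $w\in\operatorname{int}K_{s_1}$, (A.1) moves the contour to $\partial K$:
$$
g^{(r)}(w)=\frac{r!}{2\pi i}\oint_{\partial K}\frac{G(\xi)}{(\xi-w)^{r+1}}\,d\xi .
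$$
On this curve $|G(\xi)|=|1-\xi|^8e^{-T}$. By (B.4), $|g^{(r)}(w)|\le A(\log k)^4e^{-T}$ for $r\le3$. Finally, (A.1) at $w=0$ gives
$$
g_0=G(0)+\frac1{2\pi i}\oint_{\partial K}G(\xi)\frac{d\xi}\xi=e^{-T\gamma(s_2)}+O(e^{-T}).\qquad∎
$$
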